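# Rectangular Quantitative Coalgebraic Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of reasoning in a real-valued modal logic depends on both its modalities and its propositional connectives. Gebhart, Schröder and Wild have given a coalgebraic criterion on the modalities, *polynomial-space boundedness*, that places satisfiability in PSpace when the connectives are minimum, negation and constant shifts. We determine exactly for which sets of connectives their theorem holds, allowing arbitrary functions as connectives. These are the *polynomially rectangular* bases, which may contain discounts, amplifying hedges and discontinuous tests. Over each such base, the same criterion also yields ExpTime reasoning under global bounds on truth values. For the probabilistic modality *generally* and piecewise linear connectives, satisfiability is PSpace-complete in the rectangular case and NExpTime-complete otherwise. Finally, we answer the question whether the criterion gives a generic algorithm for TBoxes. It does not: concept inclusions make the non-expansive logic of *generally* undecidable. An invariance condition on the modalities restores the ExpTime bound.

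**Keywords:** quantitative modal logics, coalgebra, global assumptions, complexity

## 1 Introduction

In a quantitative modal logic, formulas take values in the unit interval, and a satisfiability query asks for a state at which finitely many formulas meet given rational bounds. Such logics describe vague knowledge and characterize behavioural distances. Their modalities may refer to fuzzy relations, probabilities or metric labels, and coalgebra treats these cases uniformly.

Gebhart, Schröder and Wild [9] work over the *non-expansive* propositional base, which consists of minimum, negation and shifts by rational constants. Their main theorem says that satisfiability over this base is in PSpace for every *polynomial-space bounded* logic, that is, whenever the modalities have a suitably computable system of tableau co-rules. The principal instance is the logic of *generally*, whose modality is the Sugeno integral over a successor distribution. They leave open whether there is a generic algorithm for global assumptions or TBoxes, ideally in ExpTime.

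We extend their theorem to its full range of propositional bases, keeping the hypothesis on the modalities unchanged. Call a connective *rectangular* if comparing its value with a rational threshold amounts to comparing its arguments with finitely many rational thresholds. A base is *polynomially rectangular* if its connectives are rectangular, these comparisons can be decided in polynomial space, and the thresholds keep polynomial length under nesting. Our main result (Theorem 5.4) is that the PSpace bound holds for all polynomial-space bounded logics over a base **if and only if** the base is polynomially rectangular. In that case, satisfiability under global bounds on truth values is also in ExpTime. Non-expansiveness thus turns out to be neither necessary nor sufficient: truncated doubling may be added to the base, but the arithmetic mean may not.

The necessity proof uses a logic built for diagonalization. For piecewise linear connectives, however, the logic of *generally* already exhibits the same boundary (Theorem 6.1). Any non-rectangular such connective, for example Łukasiewicz disjunction, Gödel implication or the mean, makes satisfiability NExpTime-complete and reasoning under global assumptions undecidable.

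TBoxes in the sense of [8] go beyond global bounds, since a concept inclusion compares the values of two formulas. We show that no generic algorithm exists for them: the non-expansive logic of *generally* is undecidable under a fixed TBox (Theorem 7.1). We do obtain an ExpTime algorithm for logics that are invariant under certain deformations of the unit interval (Theorem 7.3). For a class of Sugeno logics, we characterize decidability of TBox reasoning exactly (Theorem 7.5).

**Related Work.** The framework, the co-rules and the polynomial-space boundedness of the standard examples are from [9]. ExpTime reasoning with TBoxes is known for non-expansive fuzzy $\mathcal{ALC}$ [8]. Schröder and Pattinson [15] give a NExpTime upper bound for strict satisfiability in the Łukasiewicz logic of *generally*, and our NExpTime algorithm follows their method. Our other algorithms use type elimination [12] and reduction to one-step satisfiability [11, 14]. Replacing truth values by threshold tests is a familiar device for the Zadeh base [17]. Section 7 combines the order types used for Gödel logics [3, 5] with regions as in timed automata [1]. Concept inclusions are known to cause undecidability in many fuzzy description logics with arithmetic connectives [4, 6]; in Theorem 7.1 the arithmetic comes from the modality. Our lower bounds use the coding of stacks by reals [16] and Savitch's halving of computations [13]. Two-valued modal satisfiability is classified by propositional base in [10].

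**Organization.** Section 2 introduces rectangular bases, and Section 3 derives a locality property of modalities from co-rules. Sections 4 and 5 prove the two directions of the main theorem. Section 6 treats the logic of *generally*, and Section 7 treats concept inclusions. Four proofs are deferred to the appendix.

## 2 Quantitative Coalgebraic Logic over Arbitrary Bases

**Syntax.** The *non-expansive base* $B_0$ consists of $0$, $\neg x=1-x$, $x\wedge y=\min(x,y)$, and $x\ominus c=\max(0,x-c)$ for rational $c\in[0,1]$. It defines rational constants, the maximum $\vee$, and $x\oplus c=\min(1,x+c)$. A *base* is a set $B\supseteq B_0$ of connectives, each interpreted by an arbitrary function $f\colon[0,1]^k\to[0,1]$. Given a set $\Lambda$ of modalities, formulas are generated by
$$\phi::=f(\phi_1,\dots,\phi_k)\mid\heartsuit\phi\qquad(f\in B,\ \heartsuit\in\Lambda).$$
Symbols are coded by words, with codes and arities recognizable in polynomial time. Numbers are written in binary. We write $|\cdot|$ for the length of a code and assume that $|f|$ is at least the arity of $f$.

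**Semantics.** A *logic* $\mathcal L$ consists of a set functor $F$ with $F1\neq\emptyset$ and a set $\Lambda$ of modalities, interpreted by *predicate liftings* $\heartsuit\colon[0,1]^X\to[0,1]^{FX}$. These are natural in $X$, that is,
$$\heartsuit(g\circ h)(t)=\heartsuit(g)(Fh(t)).$$
A *model* is a coalgebra $\xi\colon X\to FX$. Connectives are evaluated pointwise, and $[\![\heartsuit\phi]\!](x)=\heartsuit([\![\phi]\!])(\xi(x))$. By naturality, values are unchanged when a model is embedded in a larger one. We write $\mathcal L(B)$ for $\mathcal L$ over the base $B$.

**Atoms.** A nullary modality is one that ignores its argument, which we then omit. Atoms are nullary modalities that read an additional factor $[0,1]^{\mathsf{At}}$ of the functor. All concrete logics below, and those in Theorem 7.5, have infinitely many atoms.

**The logic of 'generally'.** The logic $\mathcal L_{\mathsf{gen}}$ has the discrete distribution functor and the modality
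$$\mathbf G(g)(\mu)=\sup_{\alpha\in[0,1]}\min(\alpha,\mu(g\ge\alpha)).$$
By [9, Section 5], for all real $x\in[0,1]$,
$$\mathbf G(g)(\mu)\ge x\iff\mu(g\ge x)\ge x,\qquad \mathbf G(g)(\mu)\le x\iff\mu(g>x)\le x.\tag{1}$$
In particular, $\mathbf G(g)(\mu)=1$ iff $g=1$ on the support of $\mu$. If $g$ takes only the values $0,1$ on the support, then $\mathbf G(g)(\mu)=\mu(g=1)$.

**Sequents.** A *sequent* is a finite set of literals $\phi\in I$, where $I\subseteq[0,1]$ is an open, closed or half-open interval with rational endpoints. A sequent $\Gamma$ is *satisfiable* if all its literals hold at some state of some model. It is satisfiable *under global assumptions* $\Theta$, a second sequent, if moreover $\Theta$ holds at every state of that model.

**Rectangular bases.** A *threshold* is a rational $a\in[0,1]$. If $q$ is its reduced denominator, we write $\|a\|$ for the binary length of $q$ and put
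$$\langle a\rangle=(\mathbb Z+\mathbb Za)\cap[0,1]=\{0,\tfrac1q,\dots,1\},\qquad Q_s=\{a\mid\|a\|\le s\}\quad(s\ge1).$$
For a finite set $T$ of thresholds, $x\equiv_Ty$ means that $\operatorname{sgn}(x-e)=\operatorname{sgn}(y-e)$ for all $e\in T$. The classes of $\equiv_T$ in $[0,1]$ are intervals, called *$T$-cells*. We abbreviate $\equiv_{\{a\}}$ to $\equiv_a$. An interval with endpoints in $T$ is a union of $T$-cells. Every $Q_s$-cell meets $Q_{s+1}$, as one sees by taking mediants.

**Definition 2.1.** A *section* of a connective $f$ is a unary function obtained by fixing all arguments but one. A point $e\in[0,1]$ is a *breakpoint of $f$ at $a$* if some section $f'$ satisfies $f'(y)\not\equiv_af'(e)$ for points $y$ arbitrarily close to $e$. We write $\operatorname{Br}(f,a)$ for the set of these breakpoints. The connective is *rectangular* if $\operatorname{Br}(f,a)$ is a finite set of rationals for every threshold $a$.

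If $\operatorname{Br}(f,a)\subseteq T$, then
$$x_i\equiv_Ty_i\text{ for all }i\quad\Longrightarrow\quad f(x_1,\dots,x_k)\equiv_af(y_1,\dots,y_k).\tag{2}$$
Indeed, for each section $f'$, the sign of $f'-a$ is locally constant on each $T$-cell, hence constant there, and we can change the arguments one at a time.

**Definition 2.2.** A *chain* is a sequence $(f_i,a_i,e_i)_{1\le i\le n}$ of connectives $f_i\in B$ and thresholds $a_i,e_i$ such that $e_i\in\operatorname{Br}(f_i,a_i)$ and $a_{i+1}\in\langle e_i\rangle$. Its *weight* is $\|a_1\|+\sum_i|f_i|$. The base $B$ is *polynomially rectangular* if

- **(R1)** all its connectives are rectangular;
- **(R2)** the sign of $f(r_1,\dots,r_k)-a$ is computable in polynomial space from $f\in B$ and thresholds $r_1,\dots,r_k,a$;
- **(R3)** over all chains, $\|e_n\|$ is bounded by a polynomial in the weight.

**Example 2.3.** Condition (R3) holds if $\|e\|\le\|a\|+O(|f|)$ for all $e\in\operatorname{Br}(f,a)$. This is the case for $B_0$, whose breakpoints have the form $a$, $1-a$ or $a+c$.

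It remains the case if we add all unary functions given by finitely many pieces $(\alpha x+\beta)/(\gamma x+\delta)$ on rational intervals, with integer coefficients. A breakpoint is then either the end of a piece or the preimage of $a$ under a non-constant piece. Thus a single polynomially rectangular base contains all rational discounts $cx$, truncated multiples $\min(1,cx)$, trapezoidal hedges, Sugeno negations and crisp interval tests.

Łukasiewicz disjunction $\min(1,x+y)$, Gödel implication and the mean $(x+y)/2$ violate (R1). The square root satisfies (R1) and (R2) but violates (R3).

## 3 The One-Step Logic and Threshold Locality

We recall the criterion of Gebhart, Schröder and Wild.

**Definition 3.1** ([9, Sections 4 and 5]). A *premise* $\Pi$ is a finite set of literals $\heartsuit v\in I$, where $v$ is a variable, $I\neq\emptyset$, and each $\heartsuit v$ occurs at most once. Given a nonempty set $X$ and a valuation $\tau$ of the variables in $[0,1]^X$, an element $t\in FX$ *satisfies* $\Pi$ under $\tau$ if $\heartsuit(\tau(v))(t)\in I$ for all literals of $\Pi$.

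A *co-rule* for $\Pi$ is a finite list of *conclusions* $\Delta$, each assigning an interval $\Delta(v)$ to every variable of $\Pi$. The valuation $\tau$ *realizes* $\Delta$ if some $x\in X$ has $\tau(v)(x)\in\Delta(v)$ for all $v$. A logic is *polynomial-space bounded* if each premise $\Pi$ has a list of co-rules with the following properties.

- **(P1)** Some $t\in FX$ satisfies $\Pi$ under $\tau$ iff $\tau$ realizes all conclusions of some co-rule in the list.
- **(P2)** The numbers of co-rules and of their conclusions are at most exponential in $|\Pi|$. The $j$-th conclusion of the $i$-th co-rule, or the absence of that conclusion or co-rule, can be determined in polynomial space.
- **(P3)** All endpoints in conclusions lie in the additive group generated by $1$ and the endpoints in $\Pi$.

It is shown in [9] that $\mathcal L_{\mathsf{gen}}$ is polynomial-space bounded, and that adding atoms preserves the property. The main theorem of [9] puts satisfiability in $\mathcal L(B_0)$ in PSpace for every such logic.

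By (P1) and (P3), moving a valuation within suitable cells preserves the existence of *some* satisfying $t$. The next lemma shows that the *same* $t$ continues to work, and that each literal needs only its own thresholds. This is what will stop thresholds from accumulating under global assumptions.

**Lemma 3.2 (Locality).** *Let $\mathcal L$ be polynomial-space bounded, let $a$ be a threshold, and let $g,g'\colon X\to[0,1]$ satisfy $g(x)\equiv_{\langle a\rangle}g'(x)$ for all $x$. Then $\heartsuit(g)(t)\equiv_a\heartsuit(g')(t)$ for all $\heartsuit\in\Lambda$ and $t\in FX$.*

*Proof.* Suppose that the two values lie in distinct $\{a\}$-cells $I$ and $J$. Then $X\ne\emptyset$, and $t$ satisfies $\Pi=\{\heartsuit v\in I,\ \heartsuit w\in J\}$ under the valuation $(v,w)\mapsto(g,g')$. So this valuation realizes all conclusions of some co-rule for $\Pi$. By (P3), their endpoints lie in $\langle a\rangle$. Hence the valuation $(v,w)\mapsto(g,g)$ realizes them too. Now (P1) gives $t'\in FX$ with $\heartsuit(g)(t')\in I\cap J=\emptyset$, a contradiction. ∎

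## 4 Type Elimination Based on Co-Rules

Fix a polynomial-space bounded logic $\mathcal L$, a polynomially rectangular base $B$, and input sequents $\Gamma,\Theta$ of total size $N$. Let $\Sigma$ be the set of *occurrences* of subformulas in the input, and let $\Sigma_j$ consist of those in the scope of exactly $j$ modalities.

We assign finite sets $T(\psi)$ of thresholds from the top down. For a literal $\phi\in I$ of the input, $T(\phi)$ is the set of endpoints of $I$. If $\psi$ is an immediate argument of $\chi$, then
$$T(\psi)=\begin{cases}\bigcup_{a\in T(\chi)}\operatorname{Br}(f,a)&\text{if }\chi=f(\dots,\psi,\dots),\\[2pt] \bigcup_{a\in T(\chi)}\langle a\rangle&\text{if }\chi=\heartsuit\psi.\end{cases}$$

**Lemma 4.1.** *There is a bound $s$, polynomial in $N$, such that $T(\psi)\subseteq Q_s$ for all $\psi\in\Sigma$. Membership in $T(\psi)$ is decidable in polynomial space.*

*Proof.* An element of $T(\psi)$ is witnessed by a sequence of thresholds along the path from the root to $\psi$. A step at a modality replaces the denominator by a divisor. So the steps at connectives form a chain of weight $O(N)$, and (R3) gives $s$.

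To decide membership, guess the sequence and check its steps in order. At a connective we have $\operatorname{Br}(f,a)\subseteq Q_s$. By (2), a point $e\in Q_s$ is therefore a breakpoint iff $f'(y)\not\equiv_af'(e)$ for some section $f'$ with parameters in $Q_{s+1}$ and some $y\in Q_{s+1}$ in a $Q_s$-cell adjacent to $e$. This is decidable in polynomial space by (R2). Savitch's theorem [13] removes the nondeterminism. ∎

**Definition 4.2.** A *type* over $\Sigma$ or $\Sigma_j$ assigns a $T(\psi)$-cell $c(\psi)$ to each $\psi$ in that set, such that $f$ maps $c(\psi_1)\times\dots\times c(\psi_k)$ into $c(\chi)$ whenever $\chi=f(\psi_1,\dots,\psi_k)$. Put
$$\Pi_c=\{\heartsuit v_\psi\in c(\heartsuit\psi)\mid\heartsuit\psi\in\operatorname{dom}c\},$$
with distinct variables $v_\psi$.

Let $c$ be a type over $\Sigma$ (respectively $\Sigma_j$), and let $S$ be a nonempty set of types over $\Sigma$ (respectively $\Sigma_{j+1}$). Then $S$ *supports* $c$ if some co-rule for $\Pi_c$ has the following property: for each conclusion $\Delta$ there is $d\in S$ with $\Delta(v_\psi)\cap d(\psi)\ne\emptyset$ for all $\heartsuit\psi\in\operatorname{dom}c$.

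By (2), the cells containing the values at a state form a type, the *type of* that state. Also by (2), the condition on connectives can be tested at a single rational point. Thus types have polynomial size and can be recognized in polynomial space.

**Lemma 4.3.** *Let $c$ be a type and $(d_x)_{x\in X}$ a nonempty family of types, with domains as in Definition 4.2. For $\heartsuit\psi\in\operatorname{dom}c$, let $g_\psi\colon X\to[0,1]$ satisfy $g_\psi(x)\in d_x(\psi)$. Then $\{d_x\mid x\in X\}$ supports $c$ iff some $t\in FX$ satisfies $\heartsuit(g_\psi)(t)\in c(\heartsuit\psi)$ for all $\heartsuit\psi\in\operatorname{dom}c$.*

*Proof.* 'If' is immediate from (P1). For 'only if', take a supporting co-rule with conclusions $\Delta_1,\dots,\Delta_m$. Choose $x_i\in X$ and values $y_{i,\psi}\in\Delta_i(v_\psi)\cap d_{x_i}(\psi)$. Put $Y=X\sqcup\{1,\dots,m\}$, and extend $g_\psi$ to $g'_\psi\colon Y\to[0,1]$ by $g'_\psi(i)=y_{i,\psi}$. By (P1), some $t'\in FY$ has $\heartsuit(g'_\psi)(t')\in c(\heartsuit\psi)$ for all $\heartsuit\psi$.

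Let $h\colon Y\to X$ fix $X$ and send $i$ to $x_i$. Then $g'_\psi\equiv_{T(\psi)}g_\psi\circ h$ pointwise. By naturality and Lemma 3.2,
$$\heartsuit(g_\psi)(Fh(t'))=\heartsuit(g_\psi\circ h)(t')\equiv_{T(\heartsuit\psi)}\heartsuit(g'_\psi)(t').$$
So $t=Fh(t')$ is as required. ∎

**Theorem 4.4.** *If $\mathcal L$ is polynomial-space bounded and $B$ is polynomially rectangular, then satisfiability in $\mathcal L(B)$ is in PSpace. Satisfiability under global assumptions is in ExpTime, and satisfiable instances have models with at most exponentially many states.*

*Proof.* Say that a type $c$ *satisfies* an input literal $\phi\in I$ if $c(\phi)\subseteq I$. A state satisfies such a literal iff its type does.

*Plain satisfiability.* Take $\Theta=\emptyset$, and let $S_j$ be the set of types over $\Sigma_j$ of all states of all models. We claim that a type $c$ over $\Sigma_j$ belongs to $S_j$ iff $S_{j+1}$ supports it. If $c$ is the type of a state, apply Lemma 4.3 to the model of that state, with $g_\psi=[\![\psi]\!]$. Conversely, take a disjoint union of models in which all types in $S_{j+1}$ occur. Lemma 4.3 provides $t$. Adjoin a new state whose transition is the image of $t$ under the inclusion. Its modal formulas take values in the cells prescribed by $c$, and hence so do all formulas in $\Sigma_j$.

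When $\Sigma_j=\emptyset$, the set $S_j$ consists of the empty type. The claim thus gives a recursive test for membership in $S_j$, of depth at most $N+1$. Each call loops over co-rules, conclusions and types, and uses polynomial space by (P2). Finally, $\Gamma$ is satisfiable iff some type in $S_0$ satisfies it.

*Global assumptions.* Start with all types over $\Sigma$ that satisfy $\Theta$. Repeatedly delete a type that the current set does not support. This takes exponential time. Accept iff the final set $S$ contains a type satisfying $\Gamma$.

By Lemma 4.3, the set of types of any model of $\Theta$ supports each of its members, so none of them is deleted. Conversely, suppose $S\ne\emptyset$, and choose values $g_\psi(d)\in d(\psi)$ for $d\in S$. For each $c\in S$, Lemma 4.3 gives $\xi(c)\in FS$ with $\heartsuit(g_\psi)(\xi(c))\in c(\heartsuit\psi)$ for all $\heartsuit\psi\in\Sigma$. In the model $(S,\xi)$ we have $[\![\chi]\!](c)\in c(\chi)$ for all $\chi\in\Sigma$, by induction on $\chi$. For connectives this is the definition of types. For $\chi=\heartsuit\psi$, the induction hypothesis gives $[\![\psi]\!]\equiv_{T(\psi)}g_\psi$ pointwise, and Lemma 3.2 applies. So every state has itself as its type, which proves correctness and the size bound. ∎

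## 5 Optimality of Polynomially Rectangular Bases

We construct a single logic $\mathcal U$ that detects every failure of (R1)–(R3). For each word $w$, it has two nullary modalities $l_w,r_w$ whose codes contain $w$. Their values are allowed to differ only at a scale determined by a computation on $w$.

A *context* $C$ is a formula with one hole. Let $Z$ be the following deterministic Turing machine. Its input $w$ codes a tuple $(A,C,I,J)$ consisting of a deterministic machine, a context and two intervals. It writes down
$$\Gamma_w=\{C[l_w]\in I,\ C[r_w]\in J\},$$
runs $A$ on $\Gamma_w$, and accepts iff $A$ rejects. The substitution is an operation on words, so $Z$ does not depend on the base. Let $s(w)\ge1$ be the space used by $Z$ if it accepts $w$, and let $s(w)=\infty$ otherwise. Define $K_w\subseteq[0,1]^2$ by
$$K_w=\begin{cases}\{(x,y)\mid x\equiv_{Q_{s(w)}}y\}&\text{if }s(w)<\infty,\\ \{(x,y)\mid x=y\}&\text{otherwise.}\end{cases}$$

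Let $H$ be the set of maps $x\mapsto(x+j)/m$ on $[0,1]$, for integers $0\le j<m$. Apart from atoms, the logic $\mathcal U$ has the functor
$$FX=X\times H\times\textstyle\prod_wK_w.$$
At $(x,h,\kappa)\in FX$, the pair $(l_w,r_w)$ has value $\kappa_w$. There is one further modality $\rhd$, given by $\rhd(g)(x,h,\kappa)=h(g(x))$.

**Lemma 5.1.** *The logic $\mathcal U$ is polynomial-space bounded.*

The proof is in the appendix. Its main point is that a premise of size $n$ cannot distinguish $s(w)=n$ from $s(w)=\infty$.

**Lemma 5.2.** *Suppose that $A$ decides satisfiability in $\mathcal U(B)$. Let $w$ code $(A,C,I,J)$, where $I\cap J=\emptyset$. Then $s(w)<\infty$ and $\Gamma_w$ is unsatisfiable. If $A$ runs in polynomial space, then $s(w)$ is bounded by a polynomial in $|C|+|I|+|J|$ that depends only on $A$.*

*Proof.* If $A$ accepted $\Gamma_w$, then $s(w)=\infty$. Thus $l_w$ and $r_w$ would agree in all models, and $\Gamma_w$ would be unsatisfiable, a contradiction. So $A$ rejects $\Gamma_w$ and $Z$ accepts $w$. The space bound is the cost of simulating $A$. ∎

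**Lemma 5.3.** *Let $(f_i,a_i,e_i)_{i\le n}$ be a chain of rectangular connectives. There are a context $C$, of size polynomial in the weight, and distinct $\{a_1\}$-cells $I,J$ such that $\{C[l_w]\in I,\ C[r_w]\in J\}$ is satisfiable for every $w$ with $s(w)<\|e_n\|$.*

*Proof.* For each $i$, choose a section $f'_i$ witnessing the breakpoint $e_i$. There are only finitely many breakpoints. Hence we find a sign $\sigma_i\in\{1,-1\}$, a number $\delta_i>0$ and distinct $\{a_i\}$-cells $I_i,J_i$ such that
$$f'_i(e_i)\in I_i,\qquad f'_i(e_i+\sigma_i\delta)\in J_i\quad\text{for all }0<\delta\le\delta_i.$$
Let $E_i$ be $f_i$ applied to a hole and, in the other positions, to fresh atoms. In the models below, these atoms carry the parameters of $f'_i$.

By downward induction we construct contexts $C_i$, independent of $w$, such that $C_i[l_w]\in I_i$ and $C_i[r_w]\in J_i$ hold at some state. Since $K_w$ is symmetric, it suffices to obtain the two values in either order.

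Put $C_n=E_n$. As $e_n\notin Q_{s(w)}$, we have $(e_n,e_n+\sigma_n\delta)\in K_w$ for small $\delta$, so one state suffices.

Now suppose that $C_{i+1}$ has been constructed and that $\sigma_i=1$, so $e_i<1$. Put $b=a_{i+1}\in\langle e_i\rangle$. If neither $I_{i+1}$ nor $J_{i+1}$ is $(b,1]$, replace $C_{i+1}$ by $\neg C_{i+1}$ and $b$ by $1-b$. The two values can then be named so that $u\le b<u'$. With a fresh atom $p$ of value $b$, the context $C_{i+1}\vee p$ yields the values $b$ and $u'$.

Since $b\in\mathbb Z+\mathbb Ze_i$ and $e_i$ is rational, there are arbitrarily large $m$ for which $j=me_i-b$ is an integer. From $b<1$ and $e_i<1$ we get $0\le j<m$. Take $m\ge1/\delta_i$. The corresponding $h\in H$ sends $b$ to $e_i$ and sends $u'$ into $(e_i,e_i+\delta_i]$. Adjoin a state that has the previous state as its successor and $h$ as its map, and put
$$C_i=E_i[\rhd(C_{i+1}\vee p)].$$

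If $\sigma_i=-1$, arrange $u'<b\le u$ instead and use $\wedge$ in place of $\vee$. Then $e_i>0$ and $b>0$, so again $0\le j<m$ for large $m$.

Finally, take $C=C_1$, $I=I_1$ and $J=J_1$. The numbers $b,m,j$ occur only in the models, which gives the size bound. ∎

**Theorem 5.4.** *For every base $B$, the following are equivalent.*

1. *$B$ is polynomially rectangular.*
2. *For every polynomial-space bounded logic $\mathcal L$, satisfiability in $\mathcal L(B)$ is in PSpace, and satisfiability under global assumptions is in ExpTime.*
3. *For every polynomial-space bounded logic $\mathcal L$, satisfiability in $\mathcal L(B)$ is in PSpace.*
4. *Satisfiability in $\mathcal U(B)$ is in PSpace.*

*Moreover, if $B$ contains a non-rectangular connective, then satisfiability in $\mathcal U(B)$ is undecidable.*

*Proof.* Theorem 4.4 gives 1 ⇒ 2, the implication 2 ⇒ 3 is trivial, and Lemma 5.1 gives 3 ⇒ 4.

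Suppose that some machine $A$ decides satisfiability in $\mathcal U(B)$. Fix $f\in B$ and a threshold $a$. For each argument position, let $C$ be $f$ applied to a hole in that position and to distinct atoms elsewhere. Let $I,J$ range over pairs of distinct $\{a\}$-cells. By Lemma 5.2, the finitely many resulting words $w$ have a common finite bound $s\ge s(w)$, and all the $\Gamma_w$ are unsatisfiable. If a section $f'$ satisfied $f'(x)\not\equiv_af'(y)$ for some $x\equiv_{Q_s}y$, then a one-state model would satisfy one of these sequents. Hence $\operatorname{Br}(f,a)\subseteq Q_s$. This proves (R1) and the last claim.

Now let $A$ run in polynomial space. Condition (R2) follows because rational constants are formulas. Given a chain, take $C,I,J$ from Lemma 5.3, and let $w$ code $(A,C,I,J)$. By Lemma 5.2, $\Gamma_w$ is unsatisfiable, so $\|e_n\|\le s(w)$. By the same lemma, $s(w)$ is polynomially bounded in the weight. This is (R3), and so 4 ⇒ 1. ∎

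**Remark 5.5.** The endpoint condition (P3) cannot be dropped, even over $B_0$. Add to $\mathcal U$ the modality $\heartsuit(g)(x,h,\kappa)=\sqrt{g(x)}$. The co-rules in the proof of Lemma 5.1 extend to it by squaring endpoints, so (P1) and (P2) persist. Lemma 5.2 also persists. Apply it to the context consisting of $n$ nested copies of $\heartsuit$, with $I=\{\frac12\}$ and $J=(\frac12,1]$. Unsatisfiability of $\Gamma_w$ forces $2^{-2^n}\in Q_{s(w)}$. So no decision procedure runs in polynomial space.

## 6 Case Study: The Logic of 'Generally'

A set is *semilinear* if it is a Boolean combination of rational linear inequalities. A connective is *piecewise linear* if its graph is semilinear. Continuity is not required.

**Theorem 6.1.** *Let $B$ extend $B_0$ by finitely many piecewise linear connectives.*

1. *If they are all rectangular, then $B$ is polynomially rectangular. Satisfiability in $\mathcal L_{\mathsf{gen}}(B)$ is then PSpace-complete, and it is ExpTime-complete under global assumptions.*
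2. *Otherwise, satisfiability in $\mathcal L_{\mathsf{gen}}(B)$ is NExpTime-complete, and it is undecidable under global assumptions.*

We first extract an equality test from a non-rectangular connective, and then use equalities to compute with $\mathbf G$.

**Equality tests.** By an *arrangement* we mean a finite set of rational affine hyperplanes in $\mathbb R^k$. Its faces are taken relatively open. Let $\mathcal H$ be a finite set of rational linear hyperplanes. A *flat* is an intersection of members of $\mathcal H$, including $\mathbb R^k$ itself. A function on $\mathbb R^k$ is *$\mathcal H$-simple* if it is constant on the faces of some arrangement of translates of members of $\mathcal H$. The next two lemmas are proved in the appendix.

**Lemma 6.2.** *Let $s$ be constant on the faces of an arrangement, but not $\mathcal H$-simple. Then there is a rational point $z$ such that the linear space $W$ parallel to the face of $z$ is not a flat, and the following holds for the least flat $W'\supseteq W$: every sufficiently small $u\in W'\setminus W$ satisfies $s(z+u)\ne s(z)$ or $s(z-u)\ne s(z)$.*

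**Lemma 6.3.** *If $B$ contains a non-rectangular piecewise linear connective, then there are $\varepsilon_0>0$ and a propositional formula $\eta(p,q,\bar r)$ over $B$ such that, for values $p,q\le\varepsilon_0$, we have $p=q$ iff $\eta$ has value $1$ for some values of $\bar r$.*

Fix a rational $0<\varepsilon\le\frac1{20}$, with $\varepsilon\le\varepsilon_0$ when Lemma 6.3 applies. A *system* is a finite set of constraints on formulas over $B_0$. Each constraint is either $\phi\in[b,c]$, or $\alpha\approx\beta$, which means $\alpha=\beta\le\varepsilon$.

Given $\eta$, we translate a system $\mathcal E$ into a formula $[\mathcal E]$. It is the conjunction of the formulas
$$(\phi\oplus(1-b))\wedge\neg(\phi\ominus c)\qquad\text{and}\qquad\eta(\alpha,\beta,\bar r)\wedge\neg(\alpha\ominus\varepsilon)\wedge\neg(\beta\ominus\varepsilon)$$
for the two kinds of constraints, with fresh atoms $\bar r$ each time. A state satisfies $\mathcal E$ iff the fresh atoms can be set at that state so that $[\mathcal E]$ has value $1$.

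**Machine steps.** We use machines with a finite control and two stacks. A stack is an infinite word over $\{0,\dots,m-1\}$ with finitely many nonzero digits. An instruction changes the control state and either pushes a digit $d$ on one stack or pops $d$ from it. A pop is enabled only if $d$ is on top. Such machines simulate Turing machines with constant overhead.

Put $M=2m$. Code control states by distinct rationals in $[0,\varepsilon]$, and code stacks by
$$\ulcorner0^\infty\urcorner=0,\qquad\ulcorner d\omega\urcorner=(2d\varepsilon+\ulcorner\omega\urcorner)/M.$$
All codes lie in $[0,\varepsilon]$, and the intervals $[2d\varepsilon/M,(2d+1)\varepsilon/M]$ are disjoint. Therefore, if $\ulcorner\omega\urcorner=(2d\varepsilon+x)/M$ with $x\in[0,\varepsilon]$, then $\omega=d\omega'$ and $x=\ulcorner\omega'\urcorner$ for some $\omega'$.

Let $u=(u_0,u_1,u_2)$ and $w=(w_0,w_1,w_2)$ be triples of atoms, and let $y,y^\circ$ be two further atoms. To an instruction that goes from $q$ to $q'$ and pushes $d$ on the first stack, we associate the equations
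$$u_0=\ulcorner q\urcorner,\quad w_0=\ulcorner q'\urcorner,\quad w_2=u_2,\quad y=u_1,\quad w_1=y^\circ\oplus(2d\varepsilon/M).$$
For a pop, exchange $u_1$ and $w_1$. The second stack is treated symmetrically.

The system $\mathsf{Step}$ has a selector atom $k_\iota$ for each instruction $\iota$. It requires $\bigvee_\iota k_\iota=1$, and $k_\iota\wedge\alpha\approx k_\iota\wedge\beta$ for each equation $\alpha=\beta$ of $\iota$. If $\mathsf{Step}$ holds, $y^\circ=y/M$, and $u$ codes a configuration, then $w$ codes a successor configuration. Every machine step gives a solution with $y^\circ=y/M$.

**Division and transmission.** The system $\mathsf{Div}$ has atoms $b_1,\dots,b_M$ and the constraints
$$\mathbf G\Big(\bigwedge_i(b_i\vee\neg b_i)\wedge\bigwedge_{i<j}(\neg b_i\vee\neg b_j)\Big)=1,\qquad\mathbf Gb_i\approx y^\circ\ \ (1\le i\le M),\qquad\mathbf G\bigvee_ib_i\approx y.$$
By (1), these say that the $b_i$ are disjoint events, each of probability $y^\circ$, whose union has probability $y\le\varepsilon$. So they force $y^\circ=y/M$. Conversely, every such pair $y,y^\circ$ is realized with $M+1$ successors: one for each $b_i$, and one at which all $b_i$ vanish.

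The system $\mathsf{Send}(p,\hat p)$ consists of
$$\mathbf G\hat p\approx p,\qquad\mathbf G(\hat p\oplus(1-\varepsilon))\ominus(1-\varepsilon)\approx p.$$
Suppose that it holds at a state with successor distribution $\mu$, where $p$ has value $x$. By (1), the first constraint gives $\mu(\hat p>x)\le x$. The second gives $\mu(\hat p\ge x)\ge x+1-\varepsilon$ if $x>0$, and this inequality is trivial if $x=0$. Hence
$$\mu(\hat p=x)\ge1-\varepsilon.\tag{3}$$
Conversely, the system holds if $x\le\varepsilon$ and $\hat p$ has value $x$ at all successors.

**Lemma 6.4.** *Let $\mathsf{Run}=\mathsf{Step}\cup\mathsf{Div}\cup\bigcup_{i=0}^2\mathsf{Send}(w_i,u_i)$. The machine has an infinite run from a configuration $C$ iff some model satisfies $\mathsf{Run}$ everywhere and has a state at which $u$ codes $C$.*

*Proof.* In such a model, wherever $u$ codes a configuration, $w$ codes a successor configuration. By (3) and $3\varepsilon<1$, some successor state has this code in $u$. Iteration gives an infinite run.

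Conversely, given a run, take states $(n,i)$ for $n\in\mathbb N$ and $0\le i\le M$. At $(n,i)$, let the atoms of $\mathsf{Step}$ describe the $n$-th step, and let $b_j$ be $1$ if $j=i$ and $0$ otherwise. Move to each $(n+1,j)$ with $j\ge1$ with probability $y^\circ$, and to $(n+1,0)$ with the remaining probability. ∎

*Proof of Theorem 6.1.* **Part 1.** Let $f$ be rectangular and piecewise linear. The set of real pairs $(a,e)$ with $e\in\operatorname{Br}(f,a)$ is first-order definable in $(\mathbb R,+,<,1)$, so it is semilinear by quantifier elimination. Its fibres over rational $a$ are finite. It is therefore contained in finitely many rational lines $e=\alpha a+\beta$, which gives $\|e\|\le\|a\|+O(1)$. So (R3) holds, and (R2) is clear. Theorem 4.4 gives the upper bounds.

The modal logic K is PSpace-hard, and ExpTime-hard under global assumptions [2, Chapter 6]. By relativization to an atom, the same holds over serial frames. Take an instance in negation normal form with fewer than $n$ diamonds, and put $c=1-1/n$. Translate $\Box\phi$ to $\mathbf G\phi$ and $\Diamond\phi$ to $\mathbf G(\phi\ominus c)\oplus c$, and read truth as value $1$. By (1), the translated diamond has value $1$ iff $\mu(\phi=1)\ge1/n$. A probabilistic model of the translation gives a serial Kripke model by taking supports. Conversely, in a serial Kripke model, keep between $1$ and $n$ successors of each state, including witnesses for its diamonds, and distribute uniformly over them.

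**Part 2, undecidability.** Take a machine for which the existence of an infinite run from a given configuration is undecidable. Apply Lemma 6.4 with the global assumption $[\mathsf{Run}]=1$.

**Part 2, lower bound.** There is a nondeterministic machine for which the following problem is NExpTime-hard: given configurations $C,C'$ and $n$ in unary, does $C$ reach $C'$ in exactly $2^n$ steps? To obtain one, take a machine for a NExpTime-complete language that clears its stacks on acceptance and then idles by pushing $0$.

Introduce a third triple $v$, copies $\hat u,\hat v,\hat w$ of the three triples, and an atom $\ell$. The system $\mathsf{Split}$ consists of $\mathsf{Send}(p,\hat p)$ for the nine atoms $p$ in $u,v,w$, together with $\mathbf G(\ell\vee\neg\ell)=1$ and $\mathbf G\ell=\frac12$. The system $\mathsf{Receive}$ consists, for $i=0,1,2$, of
$$\ell\wedge u_i\approx\ell\wedge\hat u_i,\quad\ell\wedge w_i\approx\ell\wedge\hat v_i,\quad\neg\ell\wedge u_i\approx\neg\ell\wedge\hat v_i,\quad\neg\ell\wedge w_i\approx\neg\ell\wedge\hat w_i.$$
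Define formulas of size polynomial in $n$ by
$$\phi_0=[\mathsf{Step}\cup\mathsf{Div}],\qquad\phi_{n+1}=[\mathsf{Split}]\wedge\mathbf G([\mathsf{Receive}]\wedge\phi_n).$$

We claim that if $\phi_n=1$ at a state where $u$ codes $C$, then $w$ codes a configuration reachable from $C$ in exactly $2^n$ steps. The case $n=0$ was shown above. For the inductive step, (3) shows that all nine values are transmitted correctly with probability at least $1-9\varepsilon>\frac12$. So they reach both a successor with $\ell=1$ and a successor with $\ell=0$. The induction hypothesis at the first shows that $v$ codes a configuration $2^n$ steps after $C$. At the second, it then shows that $w$ codes a configuration another $2^n$ steps later.

Conversely, a run of length $2^n$ gives a model. Take a binary tree with edge probabilities $\frac12$ that repeatedly halves the run. At each node, $u,v,w$ code the start, middle and end of its segment, the hatted atoms repeat the parent's values, and $\ell$ marks left children. Below each leaf, attach the $M+1$ successors needed for $\mathsf{Div}$, each with a self-loop. Thus $C$ reaches $C'$ in $2^n$ steps iff the sequent stating $\phi_n=1$, $u=\ulcorner C\urcorner$ and $w=\ulcorner C'\urcorner$ is satisfiable.

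**Part 2, upper bound.** By (1), $\mathbf G\psi$ has value $x$ iff $\mu(\psi>x)\le x\le\mu(\psi\ge x)$. For $n$ modal subformulas, these $2n$ probabilities form a convex combination of Boolean vectors contributed by the successors. As in [9], Carathéodory's theorem lets us preserve them using at most $2n+1$ successors. Unravelling to the modal depth then gives a tree model of exponential size, with loops at the leaves.

Guess the tree and, at each node, the linear piece in which each connective is evaluated. Also guess the comparison between each value of $\mathbf G\psi$ and the values of $\psi$ at the children. What remains is an exponential-size system of strict and non-strict linear inequalities in the truth values and edge probabilities. Its feasibility is decidable in time polynomial in its size. ∎

## 7 Concept Inclusions

Following [8], a *TBox* is a finite set of inclusions $\phi\sqsubseteq\psi$, each requiring $[\![\phi]\!]\le[\![\psi]\!]$ at all states. Equivalently, each inclusion requires $\phi\to\psi$ to have value $1$ globally. Here $\to$ is Gödel implication: $x\to y$ is $1$ if $x\le y$, and $y$ otherwise.

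**Theorem 7.1.** *There is a fixed TBox, without nested occurrences of $\mathbf G$, under which satisfiability in the non-expansive logic $\mathcal L_{\mathsf{gen}}(B_0)$ is undecidable.*

*Proof.* Express $\phi\in[b,c]$ by $b\sqsubseteq\phi$ and $\phi\sqsubseteq c$. Express $\alpha\approx\beta$ by $\alpha\sqsubseteq\beta$, $\beta\sqsubseteq\alpha$ and $\alpha\sqsubseteq\varepsilon$. This turns $\mathsf{Run}$ into a TBox, and Lemma 6.4 applies. ∎

A generic algorithm for TBoxes therefore needs a further hypothesis. For an integer $D\ge1$, let $\mathrm{Aut}_D$ be the group of increasing bijections $\theta\colon\mathbb R\to\mathbb R$ such that
$$\theta(-x)=-\theta(x),\qquad\theta(x+\tfrac1D)=\theta(x)+\tfrac1D.$$
Such a map is determined by its restriction to $[0,\frac1{2D}]$, which is an arbitrary increasing bijection of that interval. Call the orbits of $\mathrm{Aut}_D$ on $[0,1]^n$ *regions*. A region is thus determined by the positions of the coordinates relative to $\frac1{2D}\mathbb Z$ and by the order of their distances from $\frac1D\mathbb Z$. In particular, every region contains a point with common denominator $2D(n+1)$.

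**Definition 7.2.** A logic is *region-invariant* if from any list $\heartsuit_1,\dots,\heartsuit_n$ of modalities one can compute a number $D$ with the following property. For all $\theta\in\mathrm{Aut}_D$, nonempty $X$, predicates $g_i\colon X\to[0,1]$ and $t\in FX$, there is $t'\in FX$ such that
$$\heartsuit_i(\theta\circ g_i)(t')=\theta(\heartsuit_i(g_i)(t))\qquad(1\le i\le n).$$
It is *polynomially region-invariant* if $D$ can be computed, in binary, in polynomial time.

**Theorem 7.3.** *Let $\mathcal L$ be polynomial-space bounded and region-invariant. Then satisfiability in $\mathcal L(B_0\cup\{\to\})$ under global assumptions, and hence under TBoxes, is decidable. If $\mathcal L$ is polynomially region-invariant, then this problem is in ExpTime, and plain satisfiability is in PSpace.*

*Proof.* Define $\Sigma$ as in Section 4, and put $n=|\Sigma|$. Take $D$ for the list of modalities occurring in $\Sigma$, and multiply it by the denominators of all shifts and endpoints in the input. Then $\mathrm{Aut}_D$ commutes with the connectives of the input and preserves its literals.

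A *profile* is a tuple $r\in[0,1]^\Sigma$ that respects the connectives. For a nonempty set $S$ of profiles, let $\pi_\psi\colon S\to[0,1]$ be the projections. Let $\operatorname{pre}(S)$ consist of the profiles $r$ for which some $t\in FS$ satisfies $\heartsuit(\pi_\psi)(t)=r(\heartsuit\psi)$ for all $\heartsuit\psi\in\Sigma$. By naturality, $\operatorname{pre}$ is monotone.

If $S$ is a union of regions, then so is $\operatorname{pre}(S)$. Indeed, let $t$ witness $r$, let $\theta\in\mathrm{Aut}_D$, and take $t'$ from Definition 7.2. The coordinatewise action $\bar\theta\colon S\to S$ satisfies $\theta\circ\pi_\psi=\pi_\psi\circ\bar\theta$. So $F\bar\theta(t')$ witnesses $\theta\circ r$.

To test whether a region lies in $\operatorname{pre}(S)$, choose a representative $r$ with denominator $D'=2D(n+1)$. By (P1), we must find a co-rule for the premise $\{\heartsuit v_\psi\in\{r(\heartsuit\psi)\}\mid\heartsuit\psi\in\Sigma\}$ whose conclusions are all realized in $S$. The conclusions are invariant under $\mathrm{Aut}_{D'}$ by (P3), and so is $S$, since $\mathrm{Aut}_{D'}\subseteq\mathrm{Aut}_D$. It therefore suffices to search for realizing points with denominator $2D'(n+1)$.

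Start with the profiles satisfying $\Theta$, and delete regions outside $\operatorname{pre}(S)$ until $S$ is empty or $S\subseteq\operatorname{pre}(S)$. Choosing witnesses turns the final set into a model in which each state $r$ has the values $r$. Conversely, the set $P$ of profiles of a model of $\Theta$ satisfies $P\subseteq\operatorname{pre}(P)$ by naturality, so it survives. Accept iff a surviving profile satisfies $\Gamma$. If $D$ is computable in polynomial time, this takes exponential time.

Without global assumptions, use profiles over the layers $\Sigma_j$. As in Theorem 4.4, the profiles of states over $\Sigma_j$ are obtained by applying $\operatorname{pre}$ to those over $\Sigma_{j+1}$. Evaluate the above test recursively, replacing each point by a representative with denominator $D'$ before each call. This uses polynomial space. ∎

**Example 7.4.** Over finitely branching models, the following logics are polynomial-space bounded by [9, Section 6]. They are also polynomially region-invariant, with $\theta$ applied to the values of atoms.

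1. In fuzzy $\mathcal{ALC}$, $\Diamond(g)(t)=\sup_x\min(g(x),t(x))$. Take $D=1$ and $t'=\theta\circ t$.
2. In quantitative fuzzy $\mathcal{ALC}$, $\mathbf M_p(g)(\mu)=\sup\{\alpha\in[0,1]\mid\mu(g\ge\alpha)>p\}$. Take $D=1$ and leave $\mu$ unchanged.
3. In metric modal logic, $\Diamond^c_\ell(g)(t)=\sup_{m,x}\min(t(m,x),g(x),c\ominus d(\ell,m))$. Let the label space be a fixed $\mathbb R^k$ with the maximum metric, and let the parameters be rational. Take for $D$ their common denominator, and put $t'(\theta m,x)=\theta(t(m,x))$. This works because $d(\ell,\theta m)=\theta(d(\ell,m))$.

So all three have TBox reasoning in ExpTime over finitely branching models, even with Gödel implication.

We close with a converse for the Sugeno modalities of Forster et al. [7]. Call $\mathcal L$ a *Sugeno logic* if $F$ is finitary and each modality has the form
$$\heartsuit(g)(t)=\sup_{\alpha\in[0,1]}\min(\alpha,\lambda_\heartsuit(g\ge\alpha)(t))$$
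for a natural family of monotone maps $\lambda_\heartsuit\colon2^X\to[0,1]^{FX}$. Then $\lambda_\heartsuit(A)=\heartsuit(1_A)$. For finite $\Lambda_0\subseteq\Lambda$ and finite nonempty $X$, define the *value set*
$$R(\Lambda_0,X)=\{(\lambda_\heartsuit(A)(t))_{\heartsuit\in\Lambda_0,\,A\subseteq X}\mid t\in FX\}.$$
A set is *octagonal* if it is a Boolean combination of inequalities $\pm x_i\pm x_j\le c$ with $c$ rational, where $i=j$ is allowed. Let $\mathcal L^\bigcirc$ extend $\mathcal L$ by a next-state modality: its functor is $FX\times X$, and $\bigcirc(g)(t,x)=g(x)$.

**Theorem 7.5.** *Let $\mathcal L$ be a polynomial-space bounded Sugeno logic whose value sets are closed and semilinear, with computable descriptions. Then satisfiability under TBoxes in $\mathcal L^\bigcirc(B_0)$ is decidable iff all value sets of $\mathcal L$ are octagonal.*

The proof is in the appendix.

## 8 Conclusions and Future Work

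The PSpace criterion of Gebhart, Schröder and Wild is valid precisely over the polynomially rectangular bases, and over all of them it also gives ExpTime reasoning under global bounds. For piecewise linear connectives, the logic of *generally* becomes NExpTime-complete as soon as rectangularity fails. The criterion does not guarantee decidability under concept inclusions, but it does so in combination with region invariance.

Some questions remain. Our NExpTime lower bound uses non-strict bounds on truth values, and we have not shown that it holds for the strict satisfiability problem of [15]. Theorem 7.5 assumes Sugeno modalities and a next-state operator, and we do not have a classification of TBox reasoning without these assumptions. Finally, modalities that violate Lemma 3.2, such as expectation, lie outside the scope of the criterion over any base.

## A Appendix: Deferred Proofs

### Proof of Lemma 5.1

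We may ignore atoms, since adding them preserves polynomial-space boundedness [9]. Let $\Pi$ be a premise of size $n$.

For each $w$ occurring in $\Pi$, intersect the intervals imposed on $l_w$ to get $I_w$, and those imposed on $r_w$ to get $J_w$. Compute $s=\min(s(w),n)$ by running $Z$ within $n$ cells, using a counter to detect loops. Then $I_w\times J_w$ meets $K_w$ iff some $Q_s$-cell meets both $I_w$ and $J_w$. If $s(w)\le n$, this is the definition of $K_w$. Otherwise, both conditions say that $I_w\cap J_w\ne\emptyset$, because the two intervals are unions of $Q_n$-cells. The test takes polynomial space. If it fails for some $w$, assign no co-rule to $\Pi$.

Otherwise, for each $h\in H$ let $R_h$ be the co-rule with a single conclusion. This conclusion assigns $h^{-1}[I]$ to $v$ if $\Pi$ contains $\rhd v\in I$, and assigns $[0,1]$ to all other variables. These co-rules satisfy (P1) by the definition of $F$. They satisfy (P3) because $h^{-1}[I]=(mI-j)\cap[0,1]$ for $h(x)=(x+j)/m$.

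Let $D\le2^n$ be a common denominator of the endpoints in $\Pi$. We show that every $R_h$ already arises with $m\le3D$. If $m>D$, the image of $h$ contains at most one multiple of $1/D$.

- If it contains none, it lies in some $(\frac kD,\frac{k+1}D)$. The parameters $(m',j')=(3D,3k+1)$ then give the same co-rule.
- If $h(z)=k/D$ for some $z\in[0,1]$, then $R_h$ depends only on $k$ and $z$. Choose $m'\equiv m\pmod D$ with $D<m'\le2D$, and put $j'=j+(m'-m)k/D$. The resulting map is $h'(x)=k/D+(x-z)/m'$. It sends $[0,1]$ into itself: this is clear if $0<k<D$, while $k=0$ forces $z=0$ and $k=D$ forces $z=1$. So $h'\in H$ and $R_{h'}=R_h$.

There are thus at most $9D^2$ co-rules. They can be enumerated in polynomial space, which gives (P2). ∎

### Proof of Lemma 6.2

For a point $z$, let $\operatorname{dir}(z)$ be the linear space parallel to its face, and let $\sigma_z(u)$ be the value of $s(z+tu)$ for small $t>0$. The function $\sigma_z$ depends only on the face of $z$ and is invariant under positive scaling. Moreover, $s(z+u)=\sigma_z(u)$ for all small $u$. The space
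$$\operatorname{Lin}(z)=\{v\mid\sigma_z(u+tv)=\sigma_z(u)\text{ for all }u\in\mathbb R^k,\ t\in\mathbb R\}$$
contains $\operatorname{dir}(z)$.

Suppose that every $\operatorname{Lin}(z)$ is a flat. Form a new arrangement from all translates of members of $\mathcal H$ that contain a face of the given one. The direction of the new face of $z$ lies in every member of $\mathcal H$ containing $\operatorname{dir}(z)$, and hence lies in $\operatorname{Lin}(z)$. So $s$ is locally constant, and thus constant, on each new face. This contradicts the hypothesis.

We can therefore choose a rational $z$ such that $\operatorname{Lin}(z)$ is not a flat, with $W=\operatorname{dir}(z)$ of maximal dimension among such points. For small $u\notin W$, the space $\operatorname{dir}(z+u)$ contains $W+\mathbb Ru$. By maximality, $\operatorname{Lin}(z+u)$ is then a flat, so it contains $W'$. On the other hand, $\sigma_{z+u}=\sigma_z$ for small $u\in\operatorname{Lin}(z)$. It follows that $\operatorname{Lin}(z)=W$, so $W$ is not a flat.

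By the preceding paragraph and scale invariance, $\sigma_z$ is locally constant along $W'$ at every point outside $W$. Hence it is constant on every coset of $W'$ other than $W'$ itself, and on each connected component of $W'\setminus W$. Since $W'\not\subseteq\operatorname{Lin}(z)$, it is not constant on $W'$. So it differs from $\sigma_z(0)=s(z)$ on some component $C$ of $W'\setminus W$. Finally, $W'\setminus W$ is either connected or a pair of opposite half-spaces, so $C\cup(-C)=W'\setminus W$. ∎

### Proof of Lemma 6.3

Let the threshold $a$ witness that $f$ is not rectangular. Extend $f$ to $\mathbb R^k$ by truncating its arguments to $[0,1]$, and put $s=\operatorname{sgn}(f-a)$. Take an arrangement on whose faces $f$ is affine and $s$ is constant. Let $\mathcal H$ consist of the coordinate hyperplanes. By the choice of $a$, the function $s$ is not $\mathcal H$-simple. Lemma 6.2 gives $z,W,W'$.

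Choose a closed rational interval $I$, contained in the $\{a\}$-cell of $f(z)$, that contains $f(z+u)$ for all small $u\in W$. If $s(z)=0$, take $I=\{a\}$. Otherwise, use continuity of $f$ on the face of $z$. For small $u\in W'$ we then have
$$u\in W\iff f(z+u)\in I\text{ and }f(z-u)\in I.$$

The space $W$ is spanned by its nonzero vectors of inclusion-minimal support, and it is not a coordinate subspace. So one such vector $w$ has two nonzero coordinates $w_i,w_j$. Every vector supported within $\operatorname{supp}w$ lies in $W'$, and it lies in $W$ only if it is a multiple of $w$. Hence, for small rational $\delta>0$, the conditions
$$|u_l|\le\delta\ \ (l\in\operatorname{supp}w),\qquad u_l=0\ \ (l\notin\operatorname{supp}w),\qquad f(z+u),f(z-u)\in I$$
define a nondegenerate segment of $\mathbb Rw$ centred at $0$.

Represent $u_l$ by an atom $r_l=u_l+\frac12$. The truncations of $z_l\pm u_l$ are shifts of $r_l$ or $\neg r_l$. Membership of a value in a closed rational interval is expressed over $B_0$ by a formula having value $1$. So the conditions say that a certain formula $\chi(\bar r)$ has value $1$.

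Let $\eta$ be the conjunction of two copies of $\chi$ that share only the atom $r_j$. Substitute $p\oplus\frac12$ for $r_i$ in the first copy and $q\oplus\frac12$ for $r_i$ in the second. For $p,q\le\frac12$, a solution consists of two multiples of $w$ with the same $j$-th coordinate and with $i$-th coordinates $p$ and $q$. This forces $p=q$. Conversely, if $p=q$ is small, then $(p/w_i)w$ lies in the segment and solves both copies. ∎

### Proof of Theorem 7.5

**Octagonal value sets give decidability.** The logic $\mathcal L^\bigcirc$ is polynomial-space bounded: to each co-rule for the $\mathcal L$-part of a premise, add one conclusion carrying the intervals of the $\bigcirc$-literals. It is region-invariant if $\mathcal L$ is. By Theorem 7.3, it suffices to show that $\mathcal L$ is region-invariant.

Given $\heartsuit_1,\dots,\heartsuit_n$, let $\Lambda_0$ be the set of these modalities. Find $D$ such that all $R(\Lambda_0,Y)$ with $|Y|\le3^n$ have octagonal descriptions with constants in $\frac1D\mathbb Z$. This can be done by search, since equality of semilinear sets is decidable. These value sets are then invariant under $\mathrm{Aut}_D$.

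Let $\theta,X,g_i,t$ be as in Definition 7.2. Since $F$ is finitary, we may assume that $X$ is finite. The definition of Sugeno modalities then gives
$$\heartsuit(g)(t)=r\iff\lambda_\heartsuit(g>r)(t)\le r\le\lambda_\heartsuit(g\ge r)(t).\tag{4}$$
Put $r_i=\heartsuit_i(g_i)(t)$. Let $h\colon X\to Y$ be the surjection $x\mapsto(\operatorname{sgn}(g_i(x)-r_i))_i$, and let $h'$ be a right inverse. Invariance of $R(\Lambda_0,Y)$ gives $t_0\in FY$ with
$$\lambda_\heartsuit(A)(t_0)=\theta(\lambda_\heartsuit(A)(Fh(t)))\qquad(\heartsuit\in\Lambda_0,\ A\subseteq Y).$$
Put $t'=Fh'(t_0)$. By naturality, $\lambda_\heartsuit(A')(t')=\theta(\lambda_\heartsuit(A')(t))$ for all sets $A'=h^{-1}[A]$. These include $\{g_i>r_i\}=\{\theta\circ g_i>\theta(r_i)\}$ and the corresponding sets with $\ge$. Applying $\theta$ to the inequalities in (4) gives $\heartsuit_i(\theta\circ g_i)(t')=\theta(r_i)$.

**A non-octagonal value set gives undecidability.** Let $R=R(\Lambda_0,X)$ be non-octagonal. Apply Lemma 6.2 to its indicator function, with $\mathcal H$ consisting of the hyperplanes $x_i=0$ and $x_i=\pm x_j$ for $i\ne j$. The indicator is not constant near the resulting point $z$, and $R$ is closed, so $z\in R$. Thus, for small $u\in W'$, we have $u\in W$ iff both $z+u$ and $z-u$ lie in $R$.

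Choose a set $P$ of coordinates that parametrize $W$ freely. Since $W$ is not a flat, some other coordinate is a linear form in these that is neither $0$ nor of the form $\pm u_p$. This form has either a coefficient outside $\{0,\pm1\}$ or at least two nonzero coefficients. In both cases there is $w\in W$ with $w_p\in\{0,\pm1\}$ for all $p\in P$ and with some coordinate outside $\{0,\pm1\}$. The line $\mathbb Rw$ is cut out of $W$ by equations $u_p=0$ and $u_p=\pm u_{p'}$. So there are a flat $V\subseteq W'$ and a rational $0<\delta<\frac12$ such that the conditions
$$u\in V,\qquad\max_l|u_l|\le\delta,\qquad z+u\in R,\qquad z-u\in R\tag{5}$$
define a nondegenerate segment of $\mathbb Rw$ centred at $0$. Choose coordinates $i,j$ such that $\rho=|w_j/w_i|$ satisfies $0<\rho<1$.

We now build a TBox, using atoms outside $\Lambda_0$. Require that at every state exactly one of the atoms $b_x$, for $x\in X$, has value $1$, and that the others have value $0$. By naturality, the tuple $\gamma$ of formulas $\heartsuit\bigvee_{x\in A}b_x$ then always takes its value in $R$.

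Call a state *active* if a further atom $e$ has value $1$ there, and require $e\sqsubseteq\bigcirc\bigcirc e$. We impose all remaining inclusions $\alpha\sqsubseteq\beta$ in the form $e\wedge\alpha\sqsubseteq\beta$. They then hold at active states and are void where $e=0$.

Represent $u_l$ by an atom $r_l=u_l+\frac12$. The first two conditions in (5) are bounds on the $r_l$ and equations between $r_l$, $\neg r_{l'}$, $r_{l'}$ and $\frac12$. Equate $r_l$ with the shift of $\gamma_l$ by $\frac12-z_l$, and equate $\neg r_l$ with the same shift of $\bigcirc\gamma_l$. No truncation occurs, because $\delta<\frac12$. So these equations say $\gamma=z+u$ and $\bigcirc\gamma=z-u$, which enforces (5). Next, require $y,y^\circ\le\varepsilon$, equate $y\oplus\frac12$ with $r_i$, and equate $y^\circ\oplus\frac12$ with $r_j$ or $\neg r_j$ according to the sign of $w_j/w_i$. For small rational $\varepsilon$, this forces $y^\circ=\rho y$, and every $y\in[0,\varepsilon]$ arises from a solution of (5).

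Code the value $n$ of a counter by $\varepsilon\rho^n$. Let $c$ and $c'$ be the codes of a counter before and after a step. An increment is described by $y=c$ and $c'=y^\circ$. A decrement is described by $y=c'$ and $c=y^\circ$, which is impossible at counter value $0$. A zero test is described by $c=c'=\varepsilon$. With selector atoms as in $\mathsf{Step}$, we can thus describe one step of a two-counter machine. Finally, equate each atom $c'$ of the new configuration with $\bigcirc\bigcirc c$.

An active state coding the initial configuration now yields an infinite run. Conversely, given an infinite run, take the states $(n,x)\in\mathbb N\times X$. At $(n,x)$, let $b_x$ be the partition atom of value $1$, let the next state be $(n+1,x)$, and let $e$ be $1$ for even $n$ and $0$ for odd $n$. Let $(2n,x)$ describe the $n$-th step, with associated solution $u$ of (5). Choose elements of $FX$ with value tuples $z+u$ and $z-u$. Their images along $x'\mapsto(0,x')$ serve as the $F$-transitions of $(2n,x)$ and $(2n+1,x)$, respectively. This model satisfies the TBox. Since non-termination of two-counter machines is undecidable, so is satisfiability under TBoxes. ∎
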